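\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\zl}{\{0,\dots,\ell\}}

\begin{document}

\begin{center}
{\LARGE Eigen's equation with a cutoff\\[4pt]
and the quasispecies of a finite population}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the Wright--Fisher model on an arbitrary landscape in which the fitness is a non--increasing function of the distance to a master sequence. For all values of the parameters, we bound the population between two solutions of Eigen's equation with a cutoff, and we show that its equilibrium is governed by the fittest fixed point of this equation. On smooth landscapes we deduce a maximum principle for the mean fitness of a finite population, and an explicit critical curve.
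\end{abstract}

\section{Introduction}

Eigen's model \cite{Eigen} describes an infinite population of sequences under mutation and selection. Its equilibrium, the quasispecies, is the Perron eigenvector of a positive matrix. A real population is far smaller than the space of sequences, and one would like to know what replaces Eigen's equation when the population is finite. The question was raised by Eigen, McCaskill and Schuster \cite{EMS} and discussed again by Wilke \cite{Wilke}.

On a fixed sequence space, finite population models converge to Eigen's model as the population size $m$ grows \cite{Musso,DSV}. The problem is harder when the length $\ell$ of the sequences grows too. On the sharp peak landscape, Cerf found a critical population size of order $\ell$, for the Moran model \cite{CerfM} and for the Wright--Fisher model \cite{CerfWF}. Cerf and Dalmau \cite{CD} computed the distribution of the quasispecies which appears above this size; their paper is our starting point. Dalmau \cite{Dalmau} treated the landscapes which depend on the distance to the master sequence and are constant beyond a fixed distance. The book \cite{Book} gives an account of the theory. In these results, selection distinguishes only a bounded number of Hamming classes, and there are two outcomes: the population is random, or it reproduces Eigen's quasispecies.

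When selection acts over many classes, Eigen's solution may be driven by frequencies much smaller than $1/m$, and a finite population does not follow it. Two heuristic rules are used in this situation. The first is to remove from the deterministic equation the frequencies below $1/m$. This cutoff was used by Tsimring, Levine and Kessler \cite{TLK} for viral evolution, and by Brunet and Derrida \cite{BD} for travelling fronts. The second goes back to Haigh's study of Muller's ratchet \cite{Haigh}: the best class is maintained if its size at the deterministic equilibrium is large, and is lost otherwise. Rouzine, Wakeley and Coffin \cite{RWC} and Goyal et al.\ \cite{Goyal} developed these ideas to predict the equilibrium on the multiplicative landscape.

The rigorous results in this direction are asymptotic and concern particular models. B\'erard and Gou\'er\'e \cite{BG} and Mueller, Mytnik and Quastel \cite{MMQ} prove the Brunet--Derrida correction to the speed of a front. Schweinsberg \cite{Sch} describes a fitness wave under strong selection. Champagnat, M\'el\'eard, Mirrahimi and Tran \cite{CMMT} derive from an individual--based model a Hamilton--Jacobi equation with a free boundary, which accounts for local extinctions on the logarithmic scale.

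We prove both rules for the Wright--Fisher model, on every landscape which is a non--increasing function of the distance to the master sequence. Our bounds hold for all $\ell$ and $m$ and all mutation rates, and their constants do not depend on the landscape.

\begin{itemize}
\item During $T$ generations, the population lies between the solutions of Eigen's equation with cutoffs of order $T/m$, up to a logarithm, and $1/(mT)$.
\item At equilibrium, the population is described by Eigen's equation truncated at the first class whose predicted size is at least one. This holds up to a polynomial factor in the population size and a small tilt of the landscape.
\item On smooth landscapes we compute the equilibrium. This gives a finite population version of the maximum principle of Hermisson, Redner, Wagner and Baake \cite{HRWB}. For a bounded continuous landscape, order requires a population of size exponential in $\ell$, and the equilibrium is in general neither random nor equal to Eigen's.
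\end{itemize}

The method uses the monotonicity of the landscape and the absence of overlap between generations. It does not cover rugged landscapes or the Moran model, and on the sharp peak it is less precise than \cite{CerfWF}.

Section~\ref{results} contains the statements and an outline of the argument. Section~\ref{bounds} deals with the dynamics and section~\ref{invariant} with the equilibrium. The last two sections are devoted to smooth landscapes.

\section{Main Results}\label{results}

The individuals are words of length $\ell\geq1$ over an alphabet with $\kappa\geq2$ letters. During a reproduction, each letter mutates independently with probability $q\in\,]0,1-1/\kappa]$, into one of the other letters chosen uniformly. The class $i\in\zl$ consists of the words at Hamming distance $i$ from the master sequence. We denote by $M(i,j)$ the probability that a parent of class $i$ has a child of class $j$. The fitness of the class $i$ is $A(i)$, and our only hypothesis is
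$$A(0)\geq A(1)\geq\cdots\geq A(\ell)>0\,.$$
For a probability $\mu$ and a function $\psi$ on $\zl$, we write
$$\mu(\psi)=\sum_i\mu(i)\psi(i)\,,\qquad \mu[j]=\sum_{i\leq j}\mu(i)\,.$$
Let $Q(i,j)=A(i)M(i,j)$. Eigen's equation in discrete time is the iteration of the map
$$F(\mu)=\frac{\mu Q}{\mu(A)}\,.$$
In the Wright--Fisher model, each of the $m$ children picks independently a parent with probability proportional to its fitness, and then mutates. Let $X_t(i)$ be the frequency of the class $i$ in generation $t$. Given the past, $X_{t+1}$ is the empirical measure of $m$ independent variables with law $F(X_t)$.

Let $F_k(\mu)$ be the probability obtained from $F(\mu)$ by moving the mass of the classes $0,\dots,k-1$ to the class $k$. For $n>0$, \emph{Eigen's equation with cutoff $1/n$} is
\begin{equation}\label{cutoff}
z^n_t=F_{k_t}(z^n_{t-1})\,,\qquad k_t=\min\big\{\,k:F(z^n_{t-1})[k]\geq1/n\,\big\}\,.
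\end{equation}
Throughout, the minimum of an empty set of classes is $\ell$; this occurs only when $n<1$.

\begin{theorem}\label{dyn}
Let $T\geq1$ be an integer, let $0<\eps\leq1/2$, and set
$$n_-=\frac{\eps^2\,m}{128\,T\ln(8\ell T^2/\eps)}\,,\qquad n_+=\frac{mT}{\eps}\,.$$
Let $z^-,z^+$ be the solutions of \eqref{cutoff} for $n=n_-,n_+$, started from the initial population $X_0$.

\noindent$\bullet$ With probability at least $1-\eps$, we have $X_t[j]\geq e^{-\eps}z^-_t[j]$ for all $t\leq T$ and all $j$.

\noindent$\bullet$ There is an event $\Omega$ of probability at least $1-\eps$ such that $E(X_t[j]\,1_\Omega)\leq z^+_t[j]$ for all $t\leq T$ and all $j$.
\end{theorem}

On $\Omega$, no individual is ever ahead of the support of $z^+$. The two bounds give $E(z_t^-[j]-X_t[j])_+\leq2\eps$ and $E(X_t[j])\leq z^+_t[j]+\eps$, whence
\begin{equation}\label{lone}
E\big|X_t[j]-z^-_t[j]\big|\,\leq\,z^+_t[j]-z^-_t[j]+5\eps\,.
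\end{equation}
As a consequence, the cutoff $1/m$ itself is accurate outside a bounded number of windows of population sizes. The ratio $W=n_+/n_-$ depends neither on $m$ nor on $A$.

\begin{corollary}\label{most}
Fix $t\leq T$ and $j$, and start the whole population in a given class. For all $m$ outside at most $1/\eps$ intervals of the form $[m_0,Wm_0]$, we have $E\big|X_t[j]-z^m_t[j]\big|\leq7\eps$.
\end{corollary}

The factors $T$ in $n_\pm$ are already needed for two neutral types. A mutant produced with probability $q<1/n$ never appears in \eqref{cutoff}, while it appears in the population after about $1/(mq)$ generations. For negligible $q$, a type of frequency $2/n$ is preserved by \eqref{cutoff}, while genetic drift typically removes it after about $m/n$ generations.

We turn to the equilibrium. Equation \eqref{cutoff} may have many fixed points, and we have to find the one which the population selects. Let $B$ be any positive function on $\zl$, and use it in place of $A$. By the Perron--Frobenius theorem, the iterates of $F_k$ converge to a unique fixed point $\rho^B_k$, supported by $\{k,\dots,\ell\}$. We call it the quasispecies truncated at $k$. We define
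$$k(B,n)=\min\big\{\,k:n\rho^B_k(k)\geq1\,\big\}\,,\qquad \cQ(B,n)=\rho^B_{k(B,n)}\,.$$
For $n\geq1$, $\cQ(A,n)$ is the fittest fixed point of \eqref{cutoff}, see lemma~\ref{mono}.

\begin{theorem}\label{equi}
There is a universal constant $C_0$ with the following property. Let $0<\eps\leq1/2$, and set
$$\Theta=C_0\Big(\frac{\ell\ln(\kappa/q)}{\eps}\Big)^{12}\,,\qquad A^\pm(i)=A(i)\,e^{\mp\eps i/\ell}\,,$$
$$\cQ^-=\cQ(A^-,m/\Theta)\,,\qquad \cQ^+=\cQ(A^+,m\Theta)\,.$$
Let $X$ be the state of the stationary Wright--Fisher process at a given time.

\noindent$\bullet$ With probability at least $1-\eps$, we have $X[j]\geq e^{-\eps}\cQ^-[j]$ for all $j$.

\noindent$\bullet$ There is an event $\Omega$ of probability at least $1-\eps$ such that $E(X[j]\,1_\Omega)\leq\cQ^+[j]$ for all $j$.
\end{theorem}

The analogue of \eqref{lone} follows. The tilt changes each fitness by a factor at most $e^\eps$, and it spares us any hypothesis on spectral gaps. We have not tried to optimise the exponent $12$. By \cite{CerfWF}, the factor $\Theta$ has to be at least of order $\ell$.

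\subsection{The distribution of the quasispecies}

We now let $\ell\to\infty$ and $\ell q\to a\in\,]0,+\infty[$, with $\kappa$ fixed. A random word lies at relative distance $\bar x=1-1/\kappa$ from the master sequence. For $x\in[0,1]$ and $p\geq0$, we set
$$b(x)=a(1-x)\,,\qquad d(x)=\frac{ax}{\kappa-1}\,,$$
$$\Lambda(x,p)=b(x)(e^{-p}-1)+d(x)(e^p-1)\,,$$
$$g(x)=-\inf_{p\geq0}\Lambda(x,p)=\Big(\sqrt{b(x)}-\sqrt{d(x)}\Big)_+^2\,.$$
Let $f$ be continuous and non--increasing on $[0,1]$, and let
$$\phi=f-g\,,\qquad v_0=f(\bar x)\,,\qquad v_1=\max\phi\,.$$
For the landscape $A(i)=e^{f(i/\ell)}$, the logarithm of the mean fitness tends to $v_0$ in a random population, and to $v_1$ in Eigen's model. The latter statement is the maximum principle, in which $g$ is called the mutational loss \cite{HRWB}. For $v\leq v_1$, we define
$$p_v(y)=\inf\{\,p\geq0:f(y)+\Lambda(y,p)\leq v\,\}\in[0,+\infty]\,,\qquad I_v(y)=\int_y^1p_v\,,$$
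$$x(v)=\max\{\,x:\phi(x)\geq v\,\}\,,\qquad S(v)=I_v(x(v))\,.$$
When $0<p_v(y)<\infty$, the number $e^{p_v(y)}$ solves an equation of degree at most two, so $S$ is an explicit integral. Finally, for $\alpha\geq0$, let
$$V(\alpha)=\sup\big\{\,v\in[v_0,v_1]:S(v)\leq\alpha\,\big\}\,.$$
We have $S(v_0)=0$. The function $V$ is non--decreasing, so it has at most countably many discontinuities.

\begin{theorem}\label{smooth}
Suppose that $A(i)=e^{f(i/\ell)}$ and that
$$\ell\to\infty\,,\qquad\ell q\to a\,,\qquad\frac{\ln m}{\ell}\to\alpha\in[0,+\infty[\,,$$
where $\alpha=0$ or $V$ is continuous at $\alpha$. At equilibrium, $\ln X(A)\to V(\alpha)$ in probability. If $\alpha>0$, then for $x(V(\alpha))<y\leq1$,
$$\frac1\ell\ln X[y\ell]\,\longrightarrow\,-I_{V(\alpha)}(y)\qquad\text{in probability.}$$
\end{theorem}

Let us describe the phase diagram. The boundary between disorder, $V(\alpha)=v_0$, and order, $V(\alpha)>v_0$, is the critical curve
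$$\alpha_c(a)=\inf\{\,S(v):v_0<v\leq v_1\,\}\,.$$
If $v>v_0$, then $x(v)<\bar x$ and $f(x(v))\geq v+g(x(v))>v$, so that $S(v)>0$. Hence $V(0)=v_0$: a population of subexponential size is no fitter than a random one. If $f$ is constant on $[r,1]$ for some $r<\bar x$, then $g(x(v))\geq g(r)>0$, and the inequality $p_v\geq(f-v)/a$ shows that $\alpha_c(a)>0$.

There is a second threshold. Since $\liminf_{v\uparrow v_1}S(v)\geq S(v_1)$, we have $V(\alpha)=v_1$ if and only if $\alpha\geq S(v_1)$. Thus $e^{\ell S(v_1)}$ is the population size at which Eigen's mean fitness becomes correct. For example, let $\kappa=2$, $f(x)=c(1-2x)$ and $\sinh\tau=c/a$. Then $v_1=a(\cosh\tau-1)$, the positive values of $p_{v_1}$ are given by $1-2y=\tanh((\tau+p_{v_1}(y))/2)$, and
$$S(v_1)=\frac\tau2\tanh\tau-\ln\cosh\tau+\ln\cosh\frac\tau2\,.$$

Smaller populations suffice when the effect $s$ of a mutation is much larger than $1/\ell$. On $[0,\bar x]$, let
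$$h=b-d-\sqrt{bd}\,\ln\frac bd\,,\qquad h(0)=a\,.$$

\begin{theorem}\label{steep}
Let $f$ be of class $C^1$ with $f'<0$ on $[0,1]$, and let
$$\chi(\alpha)=\min\big\{\,x\in[0,\bar x]:h(x)\leq\alpha|f'(x)|\,\big\}\,.$$
Suppose that $A(i)=e^{s\ell f(i/\ell)}$ and that
$$\ell\to\infty\,,\quad\ell q\to a\,,\quad s\ell\to\infty\,,\quad s\ln\ell\to0\,,\quad s\ln m\to\alpha\in\,]0,+\infty[\,,$$
where $\chi$ is continuous at $\alpha$. For every $\eta>0$, the equilibrium frequency of the classes $i$ such that $|i/\ell-\chi(\alpha)|\leq\eta$ tends to $1$ in probability.
\end{theorem}

For $\kappa=2$ and $f(x)=-x$, this is the dynamic mutation--selection balance predicted in \cite{RWC,Goyal}. With epistasis, the equation $h=\alpha|f'|$ may have several solutions, and the theorem determines the equilibrium in this case too.

\subsection{Sketch of proof}

A class holding a few individuals has large fluctuations. They are amplified later on, and they act on all the other classes through the mean fitness. We do not estimate these fluctuations. We use the fact that their effect has a sign.

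We fix a final time and weight each individual by the size of its progeny at that time in the linear model. This backward decomposition is classical for particle approximations of Feynman--Kac formulas \cite{DM}. Along Eigen's equation, the weighted proportion of the progeny which ends in the classes $0,\dots,j$ is constant. Random sampling penalises the individuals of large weight, and by total positivity these are also the individuals with the best progeny. The weighted proportion is therefore a supermartingale, for every $m$. It follows that the classes which the cutoff equation declares empty are unlikely to be visited. This gives the upper bound.

For the lower bound, we count the individuals ahead of the cutoff as if they were in the cutoff class. This can only decrease the weighted proportion. All the remaining sums involve many individuals, and they are concentrated.

At equilibrium, the upper bound removes one after the other the classes which are too small. The first class which is large enough is recreated much faster than it is lost. This comparison between a discovery time and a persistence time is the scheme of \cite{CerfM,CD}.

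\subsection{The mutation matrix}

We set $\Gamma=\ell\ln(\kappa/q)$. We have $\Gamma\geq\ell$, and $M(i,j)\geq e^{-\Gamma}$ for all $i,j$, because each letter is turned into any given letter with probability at least $q/\kappa$. Let $M_k$ be the stochastic matrix on $\{k,\dots,\ell\}$ obtained by adding the columns $0,\dots,k-1$ of $M$ to the column $k$. The following property is total positivity of order two \cite{Karlin}.

\begin{lemma}\label{tp}
The ratio $M(i+1,j)/M(i,j)$ is non--decreasing in $j$. The same holds for $M_k$.
\end{lemma}

\begin{proof}
Let $q'=1-q/(\kappa-1)\geq q$. The row $M(i,\cdot)$ is the law of a sum of independent Bernoulli variables, $i$ with parameter $q'$ and $\ell-i$ with parameter $q$. Let $\pi$ be the law of the sum of the $\ell-1$ variables common to the rows $i$ and $i+1$. It is log--concave, so $\pi(j-1)/\pi(j)\in[0,+\infty]$ is non--decreasing in $j$. Since $q'\geq q$, so is
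$$\frac{M(i+1,j)}{M(i,j)}=\frac{(1-q')\pi(j)+q'\pi(j-1)}{(1-q)\pi(j)+q\pi(j-1)}\,.$$
For $M_k$, the ratio at $j=k$ is an average of the ratios of $M$ at $j\leq k$.
\end{proof}

We will often use Chebyshev's inequality: under any probability on $\zl$, a non--increasing function and a non--decreasing function have a non--positive covariance. In particular, a monotone likelihood ratio implies stochastic domination, and $M$ preserves the non--increasing functions.

\section{Stochastic bounds}\label{bounds}

\subsection{Ordered pairs}

A pair $(D,N)$ of functions on $\zl$ is \emph{ordered} if $D>0$, $N\geq0$, and both $D$ and $N/D$ are non--increasing. The function $N$ is then non--increasing too. We set $\Pi_k\psi(i)=\psi(\max(i,k))$.

\begin{lemma}\label{pairs}
If $(D,N)$ is ordered, then so are $(QD,QN)$ and $(\Pi_kD,\Pi_kN)$. Moreover, for every probability $\mu$,
$$\frac{\mu(\Pi_kN)}{\mu(\Pi_kD)}\leq\frac{\mu(N)}{\mu(D)}\,,$$
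with equality if $\mu[k-1]=0$.
\end{lemma}

\begin{proof}
Let $\psi=N/D$. The function $QD=A\cdot MD$ is non--increasing. The ratio $QN(i)/QD(i)$ is the mean of $\psi$ under the probability proportional to $M(i,\cdot)D(\cdot)$. By lemma~\ref{tp}, this probability increases stochastically with $i$, so the ratio is non--increasing. The pair $(\Pi_kD,\Pi_kN)$ is clearly ordered.

Let $R=\mu(\Pi_kN)/\mu(\Pi_kD)$. We have $R\leq\psi(k)$, hence for $i<k$,
$$D(i)(\psi(i)-R)\geq D(k)(\psi(k)-R)\,.$$
Thus $\mu(N-RD)\geq\mu(\Pi_k(N-RD))=0$, with equality if $\mu[k-1]=0$.
\end{proof}

The next lemma gives the sign of the effect of genetic drift.

\begin{lemma}\label{sign}
Let $(D,N)$ be ordered and let $X$ be the empirical measure of independent variables $Y_1,\dots,Y_m$ with law $\nu$. Then
$$E\Big(\frac{X(N)}{X(D)}\Big)\leq\frac{\nu(N)}{\nu(D)}\,.$$
\end{lemma}

\begin{proof}
The function
$$w(i)=E\Big(\frac{m}{D(i)+D(Y_2)+\cdots+D(Y_m)}\Big)$$
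is non--decreasing. By symmetry, $E(X(N)/X(D))=\nu(Nw)$, and likewise $\nu(Dw)=1$. We apply Chebyshev's inequality to $N/D$ and $w$, under the probability proportional to $\nu D$. We get $\nu(Nw)\,\nu(D)\leq\nu(N)\,\nu(Dw)=\nu(N)$.
\end{proof}

Let us fix a time $t$, classes $k_1,\dots,k_t$, and a class $j\geq k_t$. We put $k_0=0$ and we define backwards in time
$$D_t=1\,,\qquad N_t=1_{\{0,\dots,j\}}\,,$$
$$D_r=\Pi_{k_r}QD_{r+1}\,,\qquad N_r=\Pi_{k_r}QN_{r+1}\,,\qquad0\leq r<t\,.$$
The pair $(D_r,N_r)$ is ordered, and both functions are constant and positive on $\{0,\dots,k_r\}$. Let $R_r(\mu)=\mu(N_r)/\mu(D_r)$. By lemma~\ref{pairs},
\begin{equation}\label{step}
R_{r-1}(\mu)\leq R_r(F(\mu))\,,\quad\text{with equality if }\mu[k_{r-1}-1]=0\,.
\end{equation}
Also $R_r(F(\mu))=R_r(F_k(\mu))$ for $k\leq k_r$. Therefore
\begin{equation}\label{ends}
R_t(\mu)=\mu[j]\,,\qquad R_0(\mu)=F_{k_t}\circ\cdots\circ F_{k_1}(\mu)[j]\,.
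\end{equation}

\subsection{The lower bound}

We prove the first assertion of theorem~\ref{dyn}. Let $n=n_-$. If $n<1$, then $z^-_t=\delta_\ell$ for $t\geq1$ and there is nothing to prove. Suppose that $n\geq1$ and let $k_1,\dots,k_T$ be the cutoff classes of $z^-$, so that $z^-_t[k_t]\geq1/n$. For a non--negative function $\psi\neq0$, let
$$U_r(\psi)=\frac{X_r(\psi)}{F(X_{r-1})(\psi)}\,.$$
Fix $1\leq t\leq T$ and $j\geq k_t$. By \eqref{step},
$$R_r(X_r)=R_r(F(X_{r-1}))\,\frac{U_r(N_r)}{U_r(D_r)}\geq R_{r-1}(X_{r-1})\,\frac{U_r(N_r)}{U_r(D_r)}\,.$$
Together with \eqref{step} and \eqref{ends}, this yields
\begin{equation}\label{product}
X_t[j]\geq z^-_t[j]\prod_{r=1}^t\frac{U_r(N_r)}{U_r(D_r)}\,,\qquad
F(X_{t-1})[j]\geq z^-_t[j]\prod_{r=1}^{t-1}\frac{U_r(N_r)}{U_r(D_r)}\,.
\end{equation}
We control these products until the time
$$\theta=\inf\big\{\,r\in\{1,\dots,T\}:F(X_{r-1})[k_r]<1/(2n)\,\big\}\,,$$
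which is infinite if there is no such $r$. Let $\xi_r=(U_r(N_r)-1)1_{r<\theta}$. The event $\{r<\theta\}$ is determined by $X_0,\dots,X_{r-1}$. On this event, $U_r(N_r)$ is conditionally the average of $m$ independent variables with mean $1$. They take their values in $[0,2n]$, because $N_r$ is equal to its maximum on $\{0,\dots,k_r\}$. From the inequality $e^y\leq1+y+y^2$, valid for $|y|\leq1$, we get
$$E\big(e^{u\xi_r}\,\big|\,X_0,\dots,X_{r-1}\big)\leq\exp(2nu^2/m)\,,\qquad|u|\leq m/(2n)\,.$$
By the exponential Markov inequality, each of the $t+1$ inequalities
\begin{equation}\label{xi}
|\xi_1+\cdots+\xi_t|\leq\frac\eps4\,,\qquad\xi_r^2\leq\frac{\eps}{4T}\quad(1\leq r\leq t)
\end{equation}
fails with probability at most $2\exp(-\eps^2m/(128nT))$. They hold simultaneously for all $t$ and $j$ outside an event of probability at most
$$8\ell T^2\exp\Big(-\frac{\eps^2m}{128\,nT}\Big)=\eps\,.$$
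Suppose that they all hold. Since $|\ln(1+\xi)-\xi|\leq\xi^2$ for $|\xi|\leq1/2$, we have, for all $t$ and $j$,
$$\Big|\sum_{1\leq r\leq t,\ r<\theta}\ln U_r(N_r)\Big|\leq\frac\eps2\,.$$
The same bound holds for $D_r$, which is the function $N_r$ associated with $j=\ell$. If $\theta=t\leq T$, the second inequality in \eqref{product} gives $F(X_{t-1})[k_t]\geq e^{-\eps}/n>1/(2n)$, a contradiction. Thus $\theta>T$, and the first inequality gives $X_t[j]\geq e^{-\eps}z^-_t[j]$ for $j\geq k_t$. For $j<k_t$ we have $z^-_t[j]=0$. \qed

\subsection{The upper bound}

\begin{proposition}\label{upper}
Let $X_0$ and $k_1,\dots,k_t$ be deterministic, and let $\Omega_r$ be the event that $X_u[k_u-1]=0$ for $1\leq u\leq r$. For $j\geq k_t$,
$$E\big(X_t[j]\,1_{\Omega_{t-1}}\big)\leq F_{k_t}\circ\cdots\circ F_{k_1}(X_0)[j]\,.$$
\end{proposition}

\begin{proof}
Lemma~\ref{sign} and the case of equality in \eqref{step} give
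$$E\big(R_r(X_r)1_{\Omega_{r-1}}\big)\leq E\big(R_r(F(X_{r-1}))1_{\Omega_{r-1}}\big)=E\big(R_{r-1}(X_{r-1})1_{\Omega_{r-1}}\big)\,.$$
The events $\Omega_r$ decrease, so we can iterate this inequality. We conclude with \eqref{ends}.
\end{proof}

We now prove the second assertion of theorem~\ref{dyn}. Let $k_1,\dots,k_T$ be the cutoff classes of $z^+$ and let $\Omega=\Omega_T$. The proposition gives $E(X_t[j]1_\Omega)\leq z^+_t[j]$ for $j\geq k_t$, and both sides vanish for $j<k_t$. It remains to estimate the probability of $\Omega$. The variable $mX_t[k_t-1]$ is an integer. We apply the proposition to the sequence $k_1,\dots,k_{t-1},0$, and we obtain
$$P(\Omega_{t-1}\setminus\Omega_t)\leq m\,E\big(X_t[k_t-1]1_{\Omega_{t-1}}\big)\leq m\,F(z^+_{t-1})[k_t-1]\leq\frac m{n_+}=\frac\eps T\,.$$
Summing over $t$ gives $P(\Omega)\geq1-\eps$. \qed

\medskip
The proof of theorem~\ref{dyn} applies to any positive stochastic matrix with the property of lemma~\ref{tp}. It also allows $A$ and $q$ to vary deterministically with time, as they would during a mutagenic treatment.

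\subsection{Dynamics of the cutoff equation}

\begin{lemma}\label{mono}
For a fixed initial condition, $z^n_t[j]$ is non--decreasing in $n$. For $n\geq1$, $\cQ(A,n)$ is a fixed point of \eqref{cutoff}, and every fixed point $\mu$ satisfies $\mu[j]\leq\cQ(A,n)[j]$ for all $j$.
\end{lemma}

\begin{proof}
We first show that if $k'_r\leq k_r$ for all $r\leq t$, then
\begin{equation}\label{compare}
F_{k'_t}\circ\cdots\circ F_{k'_1}(\mu)[j]\geq F_{k_t}\circ\cdots\circ F_{k_1}(\mu)[j]\,.
\end{equation}
We may assume that $j\geq k_t$. Let $\mu_0=\mu$ and $\mu_r=F_{k'_r}(\mu_{r-1})$. By \eqref{step}, we have $R_r(\mu_r)=R_r(F(\mu_{r-1}))\geq R_{r-1}(\mu_{r-1})$, and \eqref{ends} gives \eqref{compare}.

Let $n\leq n'$, with cutoff classes $k_r$ and $k'_r$. If $k'_r\leq k_r$ for $r<t$, then \eqref{compare}, with last classes equal to $0$, gives $F(z^{n'}_{t-1})[j]\geq F(z^n_{t-1})[j]$ for all $j$. Hence $k'_t\leq k_t$. The first assertion follows by induction.

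Write $\rho_k=\rho^A_k$. We compare the constant sequence $k-1$ with the sequence $k,\dots,k,k-1$ and we let $t\to\infty$. We get $\rho_{k-1}[j]\geq F(\rho_k)[j]\geq\rho_k[j]$ for $j\geq k-1$. For $k=k(A,n)$, this implies $nF(\rho_k)[k-1]<1\leq nF(\rho_k)[k]$, so $\rho_k$ is a fixed point of \eqref{cutoff}. Every fixed point is of the form $\rho_{k'}$ with $n\rho_{k'}(k')\geq1$. Thus $k'\geq k$ and $\rho_{k'}[j]\leq\rho_k[j]$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{most}]
We have $z^-_t[j]\leq z^m_t[j]\leq z^+_t[j]$. By \eqref{lone}, if the conclusion fails for $m$, then $n\mapsto z^n_t[j]$ increases by more than $\eps$ on $[n_-,n_+]$. Let $m_1$ be the smallest such $m$, let $m_2$ be the smallest one exceeding $Wm_1$, and so on. The corresponding intervals $[n_-,n_+]$ are disjoint, so there are at most $1/\eps$ of them.
\end{proof}

\section{Bounds on the invariant measure}\label{invariant}

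In this section we prove theorem~\ref{equi}. All the transition probabilities of $(X_t)$ are positive, so its invariant probability is unique. We take the process to be stationary. We write $\rho^\pm_k=\rho_k^{A^\pm}$, and we set
$$J=\lceil2\ell\Gamma/\eps\rceil+1\,,\qquad G=\Gamma/\eps\,.$$
We have $J=O(G^2)$. The constants implied by the notation $O(\cdot)$ are universal.

\subsection{The truncated equation}

The convergence of the iterates of $F_k$ may be very slow. However, they soon lie between the two tilted equilibria.

\begin{lemma}\label{relax}
For every probability $\mu$, all classes $k,j$ and all $t\geq J$,
$$\rho^-_k[j]\leq F_k^t(\mu)[j]\leq\rho^+_k[j]\,.$$
\end{lemma}

\begin{proof}
Let $\delta=\eps/\ell$. We work on $\{k,\dots,\ell\}$. The matrix
$$K(j,i)=\frac{\rho_k^+(i)A^+(i)M_k(i,j)}{\rho^+_k(A^+)\,\rho_k^+(j)}$$
is stochastic. By lemma~\ref{tp}, $K(j,\cdot)$ increases stochastically with $j$. Let $w_t=F_k^{t+1}(\mu)/\rho^+_k$. Since $A(i)=A^+(i)e^{\delta i}$, the function $w_{t+1}$ is proportional to $\sum_iK(\cdot,i)e^{\delta i}w_t(i)$. Hence $w_t(j)$ is proportional to
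$$E\big(e^{\delta(Y_1+\cdots+Y_t)}\,w_0(Y_t)\,\big|\,Y_0=j\big)\,,$$
where $Y$ is a Markov chain with matrix $K$. The entries of $F_k(\mu)$ and $\rho^+_k$ lie in $[e^{-\Gamma},1]$, so $\max w_0\leq e^{2\Gamma}\min w_0$.

We couple two such chains $Y\leq Y'$, started from $j<j'$, so that they stay together once they meet. If $Y_t=Y'_t$, the variable in the expectation is at least as large for $Y'$ as for $Y$. Otherwise, $Y'_r\geq Y_r+1$ for all $r\leq t$, and the same conclusion holds as soon as $\delta t\geq2\Gamma$. Thus $w_t$ is non--decreasing for $t\geq J-1$, which gives the upper bound. For the lower bound, we replace $\delta$ by $-\delta$, and the density with respect to $\rho^-_k$ is non--increasing.
\end{proof}

\subsection{The lower bound}

If $m<\Theta$, then $\cQ^-=\delta_\ell$ and the bound is trivial. Suppose that $m\geq\Theta$ and let $k=k(A^-,m/\Theta)$, so that $m\rho^-_k(k)\geq\Theta$. Let $\eta=\eps/(2J)$; we have $1/\eta=O(G^2)$. We say that the generation $r$ is \emph{good} if there exists $u\in[0,1]$ such that the probability $\nu=(1-u)F(X_{r-1})+u\delta_0$ satisfies
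$$\forall j\geq k\qquad e^{-\eta}\nu[j]\leq X_r[j]\leq e^\eta\nu[j]\,.$$
Let $\cG_t$ be the event that the generations $t-J+1,\dots,t$ are good.

\begin{lemma}\label{good}
On $\cG_t$, both $X_t[j]$ and $F(X_t)[j]$ are at least $e^{-\eps}\rho^-_k[j]$, for all $j$.
\end{lemma}

\begin{proof}
We may take $t=J$ and $j\geq k$. We use the functions $R_r$ associated with the constant sequence $k$ and the final time $J$ or $J+1$. For $r\geq1$, the functions $D_r$ and $N_r$ are non--negative combinations of the indicators of $\{0,\dots,i\}$, $i\geq k$. If the generation $r$ is good, we have therefore $R_r(X_r)\geq e^{-2\eta}R_r(\nu)$. The ratio $N_r/D_r$ is maximal at $0$, so
$$R_r(\nu)\geq R_r(F(X_{r-1}))\geq R_{r-1}(X_{r-1})\,.$$
Thus $R_J(X_J)\geq e^{-\eps}R_0(X_0)$. With the final time $J$, this reads $X_J[j]\geq e^{-\eps}F^J_k(X_0)[j]$. With the final time $J+1$, we use \eqref{step} once more and we get $F(X_J)[j]\geq e^{-\eps}F_k^{J+1}(X_0)[j]$. We conclude with lemma~\ref{relax}.
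\end{proof}

It remains to show that $P(\cG_t)\geq1-\eps$. A binomial variable $Z$ with mean $\beta$ satisfies $E(e^{u(Z-\beta)})\leq e^{\beta u^2}$ for $|u|\leq1$. Taking $u=\pm\eta/4$, we get for every $L\geq0$
\begin{equation}\label{binom}
P\Big(|Z-\beta|>\frac\eta2(\beta+L)\Big)\leq2\exp\Big(-\frac{\eta^2(\beta+L)}{16}\Big)\,.
\end{equation}
Note also that $[1-\eta/2,1+\eta/2]\subset[e^{-\eta},e^\eta]$.

\medskip\noindent\textbf{Persistence.}
On $\cG_t$, we have $mF(X_t)[j]\geq\Theta/2$ for $j\geq k$, by lemma~\ref{good}. We apply \eqref{binom} with $L=0$. The generation $t+1$ is good, with $u=0$, except with conditional probability at most
$$\gamma=2(\ell+1)\exp(-\eta^2\Theta/32)\,.$$
Hence $P(\cG_t\setminus\cG_{t+1})\leq\gamma$, and $P(\cG_t\setminus\cG_{t+J})\leq J\gamma$.

\medskip\noindent\textbf{Discovery.}
Let $L=\lceil16\eta^{-2}\ln(4\ell+4)\rceil=O(G^5)$. If $C_0$ is large, then $L<m$. Whatever the past, the first $L$ children of a generation all fall in the class $0$ with probability at least $e^{-L\Gamma}$. We apply \eqref{binom}, for each $j$, to the number of the other $m-L$ children which fall in $\{0,\dots,j\}$. With probability at least $1/2$, none of these $\ell+1$ deviations occurs, and the generation is then good, with $u=L/m$. Therefore, given the process up to time $t$, the event $\cG_{t+J}$ has probability at least
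$$\gamma'=(e^{-L\Gamma}/2)^J=\exp(-O(G^8))\,.$$

By stationarity, $\pi=1-P(\cG_t)$ satisfies $\pi\leq(1-\gamma')\pi+J\gamma$, so $\pi\leq J\gamma/\gamma'$. Now $\eta^2\Theta$ is at least a universal positive multiple of $C_0G^8$. For $C_0$ large enough, we have $\pi\leq\eps$. \qed

\subsection{The upper bound}

Let now $k=k(A^+,m\Theta)$, so that $m\rho^+_i(i)<1/\Theta$ for $i<k$. We set $T=(k+1)J$ and, for $0\leq i\leq k$,
$$\Omega^i=\big\{\,X_r[i-1]=0\text{ for }iJ\leq r\leq T\,\big\}\,.$$
We condition on $X_{iJ}$, and we apply proposition~\ref{upper} with the constant sequence $i$, followed by lemma~\ref{relax}. This gives
\begin{equation}\label{strip}
E\big(X_t[j]\,1_{\Omega^i}\big)\leq\rho^+_i[j]\,,\qquad(i+1)J\leq t\leq T\,,\quad j\geq i\,.
\end{equation}
For $i<k$, we take $j=i$ and we sum over $t$:
$$P(\Omega^i\setminus\Omega^{i+1})\leq T\,m\,\rho^+_i(i)\leq T/\Theta\,.$$
The event $\Omega^0$ is certain. Thus $\Omega^k$ fails with probability at most $\ell T/\Theta$, which is less than $\eps$ for $C_0$ large. We take $X=X_T$ and $\Omega=\Omega^k$. Inequality \eqref{strip} with $i=k$ is the desired bound for $j\geq k$, and both sides vanish for $j<k$. Theorem~\ref{equi} is proved. \qed

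\section{Estimates on the truncated quasispecies}

From now on $\ell\to\infty$ and $\ell q\to a$. We consider a positive landscape $B$ and a class $k$, both depending on $\ell$, and we write $\rho=\rho^B_k$ and $\lambda=\rho(B)$. For every function $D$,
\begin{equation}\label{eigen}
\rho(B\,M_kD)=\lambda\,\rho(D)\,.
\end{equation}
If $D$ is non--increasing, then $M_kD\leq MD$ on $\{k,\dots,\ell\}$, with equality if $D$ is constant on $\{0,\dots,k\}$. We will apply \eqref{eigen} to exponential test functions.

Let $\Delta$ be the change of class in a mutation from the class $i$. If $i/\ell\to y$, then $\Delta$ converges in law to the difference of two independent Poisson variables with means $b(y)$ and $d(y)$. Moreover $|\Delta|$ is dominated by a binomial variable with parameters $\ell,q$, whose exponential moments are bounded. For a continuous function $p\geq0$ on $[0,1]$, it follows that
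\begin{equation}\label{test}
D(i)=\exp\Big(\ell\int_{i/\ell}^1p\Big)\quad\text{satisfies}\quad\ln\frac{MD(i)}{D(i)}=\Lambda\Big(\frac i\ell,p\Big(\frac i\ell\Big)\Big)+o(1)\,,
\end{equation}
uniformly in $i$. Below, $c$ and $C$ denote positive constants which do not depend on $\ell$.

\subsection{Bounded landscapes}

\begin{proposition}\label{wkb}
Let $f$ be continuous and non--increasing. Suppose that $\ln B(i)=f(i/\ell)+o(1)$ uniformly, that $k\leq j\leq\ell$, and that $k/\ell\to x$, $j/\ell\to y$. Then $\ln\lambda$ converges to $v=\max_{[x,1]}\phi$, and
\begin{equation}\label{tail}
\limsup\frac1\ell\ln\rho[j]\leq-I_v(y)\,.
\end{equation}
If $y\geq x(v)$, then $\ell^{-1}\ln\rho[j]\to-I_v(y)$.
\end{proposition}

\begin{proof}
The sequence $\ln\lambda$ is bounded. We pass to a subsequence along which it converges, and for the moment we call $v$ its limit.

\medskip\noindent\textbf{Step 1: $v\leq\max_{[x,1]}\phi$.}
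Let $p=\min(R,\frac12(\ln(b/d))_+)$. As $R\to\infty$, $\Lambda(\cdot,p(\cdot))$ converges uniformly to $-g$. The claim follows from \eqref{eigen} and \eqref{test}.

\medskip\noindent\textbf{Step 2: the bound \eqref{tail}.}
Let $p\geq0$ be continuous and not identically zero, with compact support in $]y,1[$, and suppose that $p<p_v$ on this support. Let $\zeta$ be the right end of the support. Since $p_v(\zeta)>0$, we have $f\geq f(\zeta)>v$ on $[0,\zeta]$. Hence $f+\Lambda(\cdot,p(\cdot))>v$ on all of $[0,\zeta]$. For $\ell$ large, $D$ is constant on $\{0,\dots,j\}$, we have $B\,M_kD\geq(1+c)\lambda D$ on the classes $k\leq i\leq\zeta\ell$, and $D=1$ on the classes $i>\zeta\ell$. From \eqref{eigen} we get
$$c\,D(j)\,\rho[j]\leq c\sum_{i\leq\zeta\ell}\rho(i)D(i)\leq1\,.$$
The function $p_v$ is lower semicontinuous. If $I_v(y)>0$, it is therefore the supremum of $\int p$ over these functions $p$. This proves \eqref{tail}, which is trivial when $I_v(y)=0$.

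\medskip\noindent\textbf{Step 3: $v\geq\max_{[x,1]}\phi$.}
For $k\leq i<\ell$,
\begin{equation}\label{back}
\lambda\rho(i)\geq\rho(i+1)B(i+1)\,\frac{(i+1)q}{\kappa-1}(1-q)^\ell\,.
\end{equation}
Thus $\rho(j+r)\leq\rho(j)(C\ell)^r/r!$ with $C\geq1$. Summing over $r$, we obtain for $0<\eta\leq1$
\begin{equation}\label{harnack}
\rho[j+\eta\ell]\leq(eC/\eta)^{\eta\ell}\rho[j]\,.
\end{equation}
Taking $j=k$ and $\eta=1$, we see from \eqref{tail} that $I_v(x)$ is finite. As $p_v=+\infty$ on the open set $\{\phi>v\}$, the claim follows if $x<1$. If $x=1$, then $\lambda=\rho(B)$ gives directly $v=f(1)=\phi(1)$.

\medskip\noindent\textbf{Step 4: the lower bound.}
Let $y\geq x(v)$. If $y=1$, then \eqref{harnack} suffices. Otherwise let $0<\eta<1-y$. On $[y+\eta,1]$ we have $\phi<v'$, for all $v'<v$ close enough to $v$. By the convexity of $\Lambda$ in $p$, on this interval $p_{v'}$ is finite and continuous, and it decreases to $p_v$ as $v'\uparrow v$. We choose $v'$, and a continuous extension $p\geq0$ of $p_{v'}$ to $[0,1]$, so that $\int_0^1p\leq I_v(y)+\eta$. For $\ell$ large, $B\,M_kD\leq(1-c)\lambda D$ on the classes $i>(y+\eta)\ell$, and $B\,M_kD\leq C\lambda D$ everywhere. By \eqref{eigen},
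$$c\leq c\,\rho(D)\leq C\,D(0)\,\rho[(y+\eta)\ell]\,.$$
We have $D(0)\leq e^{\ell(I_v(y)+\eta)}$. We apply \eqref{harnack} with $2\eta$ and we send $\eta$ to $0$.
\end{proof}

\subsection{Steep landscapes}

\begin{proposition}\label{local}
Let $f$ be as in theorem~\ref{steep}. Suppose that $s\to0$, $s\ell\to\infty$, $\ln B(i)=s\ell f(i/\ell)+o(1)$ uniformly, and $k/\ell\to x$. Then $\rho[k+\eta\ell]\to1$ for every $\eta>0$. If $x<\bar x$, then
$$\limsup s\ln\rho(k)\leq-\frac{h(x)}{|f'(x)|}\,.$$
If $0<x<\bar x$, the right--hand side is the limit of $s\ln\rho(k)$.
\end{proposition}

\begin{proof}
We normalise $B$ so that $B(k)=1$. For $i\geq k$ we have $B(i)\leq Ce^{-cs(i-k)}$, and $(1-q)^\ell\leq M_k(k,k)\leq\lambda\leq C$. A child beyond the class $k+2R/s$ has a parent beyond $k+R/s$, or it has undergone at least $R/s$ mutations. Hence \eqref{eigen} gives
\begin{equation}\label{tight}
1-\rho[k+2R/s]\leq Ce^{-cR}+o(1)\,.
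\end{equation}
This proves the first assertion.

Let $x<\bar x$ and $\beta=|f'(x)|$. We use the coordinate $y=s(i-k)$ and the test functions
$$D(i)=\exp\Big(\frac1s\int_y^\infty p\Big)\,,$$
where $p\geq0$ is continuous with compact support in $\mathbb R$. As in \eqref{test}, we have, uniformly for $0\leq y\leq R$,
$$\ln\frac{B(i)\,MD(i)}{D(i)}=-\beta y+\Lambda(x,p(y))+o(1)\,.$$
For $y\geq R$, the left--hand side is at most $C-cR$, which is less than $\ln\lambda-1$ when $R$ is large. Let $v$ be a limit point of $\ln\lambda$, and define now
$$p_v(y)=\inf\{\,p\geq0:-\beta y+\Lambda(x,p)\leq v\,\}\,,\qquad y\geq0\,.$$
This function vanishes for $y$ large. We follow the four steps of the previous proof, with $j=k$, with the scale $1/s$ instead of $\ell$, and with $-\beta y-g(x)$ instead of $\phi(y)$.

In step 1, we take $p$ constant on a long interval, and then decreasing to $0$. We obtain $v\leq-g(x)$. Step 2 gives
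$$\limsup s\ln\rho(k)\leq-\int_0^\infty p_v\leq-\int_0^\infty p_{-g(x)}\,.$$
Suppose that $x>0$. By \eqref{back}, $\rho(i+1)\leq C_R\,\rho(i)$ for $0\leq y\leq2R$, and this replaces \eqref{harnack}. Together with \eqref{tight}, it yields $\rho(k)\geq e^{-C/s}$. So $\int p_v$ is finite, and $v=-g(x)$. Step 4 gives, for a constant $C$ depending on $\eta$,
$$1\leq C\exp\Big(\frac1s\Big(\int_0^\infty p_v+\eta\Big)\Big)\,\rho[k+\eta/s]\,.$$
Since $\rho[k+\eta/s]\leq(1+\eta/s)C_R^{\eta/s}\rho(k)$, we conclude that $s\ln\rho(k)\to-\int p_v$.

It remains to compute the integral. Write $b,d$ for $b(x),d(x)$. Integrating the inverse function, we get
$$\int_0^\infty p_{-g(x)}=\frac1\beta\int_0^{\frac12\ln(b/d)}\big(be^{-p}+de^p-2\sqrt{bd}\,\big)\,dp=\frac{h(x)}\beta\,.\qedhere$$
\end{proof}

\section{Synthesis}

We apply theorem~\ref{equi} with $\eps=1/\ell$. Then $\ln A^\pm=\ln A+o(1)$ and $\ln\Theta=O(\ln\ell)$. We denote by $(B,n)$ either of the pairs $(A^-,m/\Theta)$ and $(A^+,m\Theta)$, and we set $k=k(B,n)$.

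\begin{proof}[Proof of theorem~\ref{smooth}]
Suppose first that $\alpha>0$. We have $\ell^{-1}\ln n\to\alpha$. Along a subsequence, $k/\ell$ converges to some $x$. By proposition~\ref{wkb}, $\ln\cQ(B,n)(B)$ converges to $v=\max_{[x,1]}\phi$. We show that $v=V(\alpha)$.

Since $n\rho^B_k(k)\geq1$, inequality \eqref{tail} gives $I_v(x)\leq\alpha$. As $x(v)\geq x$, we have $S(v)\leq\alpha$, whence $v\leq V(\alpha)$.

Conversely, let $w\in[v_0,v_1]$ satisfy $S(w)<\alpha$, and let $k'=\lfloor x(w)\ell\rfloor$. The maximum of $\phi$ over $[x(w),1]$ is $w$, so proposition~\ref{wkb} gives $\ell^{-1}\ln\rho^B_{k'}(k')\to-S(w)$. For $\ell$ large, $n\rho^B_{k'}(k')\geq1$ and $k\leq k'$. Thus $x\leq x(w)$ and $v\geq w$. The supremum of these $w$ is $V(\alpha-)=V(\alpha)$.

Therefore $\cQ^-(A)$ and $\cQ^+(A)$ both converge to $e^{V(\alpha)}$. The function $A$ is bounded, and it is a non--negative combination of the indicators of the sets $\{0,\dots,j\}$. Theorem~\ref{equi} yields
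$$P\big(X(A)\geq e^{-\eps}\cQ^-(A)\big)\geq1-\eps\,,\qquad E(X(A))\leq\cQ^+(A)+\eps A(0)\,.$$
Hence $X(A)\to e^{V(\alpha)}$ in probability. For $y>x(V(\alpha))$, proposition~\ref{wkb} gives $\ell^{-1}\ln\cQ^\pm[y\ell]\to-I_{V(\alpha)}(y)$. The first bound of theorem~\ref{equi}, and the second one combined with Markov's inequality, give the same limit for $X[y\ell]$.

Suppose now that $\alpha=0$. The proof of $v\leq V(\alpha)$ still applies to $(A^+,m\Theta)$, so $\limsup E(X(A))\leq e^{v_0}$. For a non--increasing function $\psi$, stationarity and Chebyshev's inequality give
$$E(X(\psi))=E\Big(\frac{X(A\,M\psi)}{X(A)}\Big)\geq E(X(M\psi))\,.$$
We iterate this inequality. The rows of $M^t$ converge to the binomial law with parameters $\ell,\bar x$, and it follows that $E(X[(\bar x+\eta)\ell])\to1$ for every $\eta>0$. Thus $X(A)\to e^{v_0}$ in probability.
\end{proof}

\begin{proof}[Proof of theorem~\ref{steep}]
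Since $s\ln\ell\to0$, we have $s\ln n\to\alpha$. Let $x$ be a limit point of $k/\ell$. If $x<\bar x$, proposition~\ref{local} and the inequality $n\rho^B_k(k)\geq1$ give $h(x)\leq\alpha|f'(x)|$. In all cases $x\geq\chi(\alpha)$.

If $0<x'<\bar x$ and $h(x')<\alpha|f'(x')|$, the same proposition shows that $k\leq x'\ell$ for $\ell$ large. The infimum of these $x'$ is $\chi(\alpha-)=\chi(\alpha)$. Thus $k/\ell\to\chi(\alpha)$ for both pairs $(B,n)$.

For $\eta>0$ and $\ell$ large, we have therefore $\cQ^+[(\chi(\alpha)-\eta)\ell]=0$, while $\cQ^-[(\chi(\alpha)+\eta)\ell]\to1$ by proposition~\ref{local}. Theorem~\ref{equi} gives the conclusion.
\end{proof}

\end{document}
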